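# A cohomological Gelfand model for the finite unitary groups in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $q$, Thiem and Vinroot expressed the sum of the irreducible characters of the finite unitary group as a sum of Deligne–Lusztig induced virtual characters. We remove the restriction on $q$ and determine every individual cohomology group involved. The odd groups vanish, and the direct sum of the even groups contains every irreducible representation exactly once. The main geometric result holds for any connected reductive group: if $F(P)$ is opposite to $P$, then Deligne–Lusztig induction along $P$ places each irreducible constituent of an induced irreducible representation in a single degree. We compute this degree when the centre is connected.

## 1. Introduction

Let $q$ be a power of a prime $p$ and let $k=\overline{\mathbb F}_q$. Representations and cohomology have coefficients in $\Lambda=\overline{\mathbb Q}_\ell\cong\mathbb C$, with $\ell\ne p$. Tate twists are ignored.

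Let $U_m=\mathrm{GL}_m(k)^F$, where $F(g_{ij})=(g_{ji}^q)^{-1}$, and let $Sp_{2r}=\mathrm{Sp}(2r,\mathbb F_q)\subset U_{2r}$. As in [TV1], the irreducible representations $\chi^\lambda$ of $U_m$ are indexed by families of partitions $\lambda=(\lambda(\varphi))_{\varphi\in\Theta}$ with $\|\lambda\|=\sum|\varphi|\,|\lambda(\varphi)|=m$. Here $\Theta$ is a set of Frobenius orbits of characters, recalled in §5. The trivial representation corresponds to a single column.

For a partition $\alpha$, let $\alpha'$ be its conjugate, $o(\alpha)$ its number of odd parts, and $n(\alpha)=\sum_j\binom{\alpha'_j}{2}$. Put
$$n(\lambda)=\sum_\varphi|\varphi|\,n(\lambda(\varphi)),\qquad o(\lambda)=\sum_\varphi|\varphi|\,o(\lambda(\varphi)),\qquad c^\lambda_{\mu\nu}=\prod_\varphi c^{\lambda(\varphi)}_{\mu(\varphi)\nu(\varphi)},$$
the last being a product of Littlewood–Richardson coefficients.

For a connected reductive group $G$ with Frobenius map $F$, and a parabolic subgroup $P=LV$ with $F$-stable Levi complement $L$, put
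$$Y_P=\{gV\in G/V: g^{-1}F(g)\in V\,F(V)\}.$$
Deligne–Lusztig induction is the alternating sum
$$R_L^G(\rho)=\sum_i(-1)^iH^i_c(Y_P)\otimes_{\Lambda L^F}\rho .$$
For the unitary Frobenius map and the block upper triangular parabolic with $L^F=U_a\times U_b$, we write $Y_{a,b}$ for $Y_P$. It has dimension $ab$, and $F(P)$ is opposite to $P$.

### Known results

Let $\Gamma_a$ be the Gelfand–Graev representation of $U_a$. Adapting the model of Klyachko [K] and Inglis–Saxl [IS] for $\mathrm{GL}_m(\mathbb F_q)$, Thiem and Vinroot [TV1, Theorem 6.2] proved that, **for odd $q$**,
$$R_{U_{m-2r}\times U_{2r}}^{U_m}\bigl(\Gamma_{m-2r}\boxtimes \mathrm{Ind}_{Sp_{2r}}^{U_{2r}}1\bigr)=\sum_{\|\lambda\|=m,\ o(\lambda')=m-2r}\chi^\lambda. \tag{1}$$
Summing over $r$ gives every irreducible character once.

This theorem has two limitations. First, it uses Henderson's decomposition of $\mathrm{Ind}_{Sp_{2r}}^{U_{2r}}1$ [H], which assumes $q$ odd. The even case is suggested in [TV1] and recorded as unknown in [TV2], and I know of no later proof. Second, (1) only computes an Euler characteristic, so it does not construct a representation.

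The closest results I know on individual cohomology groups are the following.

- Lusztig [L1] proved that the cohomology groups of $X(w_0)$ are pairwise disjoint.
- Bonnafé, Dudas and Rouquier [BDR] determined how the full twist shifts the degrees of unipotent representations.
- Eteve [E] recently proved disjointness for suitable roots of the full twist and, in the parabolic case, for suitable *non-extendable* periodic elements. His theorems also allow modular coefficients and roots of any order, which we do not treat.

Non-extendable elements correspond to minimal $d$-split Levi subgroups. For $U_m$ and $d=2$ this is the torus $U_1^m$, whose variety only sees those $\lambda$ supported on orbits with $|\varphi|=1$. Disjointness also does not specify the degrees. For unipotent representations, Craven conjectured a degree formula; see [DM, §9].

### New results

For $0\le 2r\le m$ define the $U_m$-module
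$$M^i_{m,r}=H^i_c(Y_{m-2r,2r})\otimes_{\Lambda[U_{m-2r}\times U_{2r}]}\bigl(\Gamma_{m-2r}\boxtimes \mathrm{Ind}_{Sp_{2r}}^{U_{2r}}1\bigr),$$
and define the even integer
$$\delta(\lambda)=\sum_\varphi|\varphi|\sum_{j:\ \lambda(\varphi)'_j\text{ odd}}\bigl(\lambda(\varphi)'_j-1\bigr).$$

**Theorem A.** *For every prime power $q$, the module $M^i_{m,r}$ is the multiplicity-free sum of those $\chi^\lambda$ with*
$$\|\lambda\|=m,\qquad o(\lambda')=m-2r,\qquad i=2r(m-2r)+\delta(\lambda).$$
*In particular, $M^i_{m,r}=0$ for odd $i$, and $\bigoplus_{r,i}M^i_{m,r}$ contains every irreducible representation of $U_m$ exactly once.*

Taking Euler characteristics gives (1) for all $q$. Theorem A rests on three further results.

**Theorem B.** *For every $q$ and all $\mu,\nu$ with $\|\mu\|=a$ and $\|\nu\|=b$,*
$$H^i_c(Y_{a,b})\otimes_{\Lambda[U_a\times U_b]}(\chi^\mu\boxtimes\chi^\nu)\ \cong\bigoplus_{\lambda:\ ab+n(\lambda)-n(\mu)-n(\nu)=i}(\chi^\lambda)^{\oplus c^\lambda_{\mu\nu}}.$$

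This determines every bimodule $H^i_c(Y_{a,b})$. It follows from a theorem valid in all types and all Lusztig series.

Fix an $F$-stable Borel subgroup $B=TU$ of $G$, with $T$ an $F$-stable maximal torus. Let $W$ be the Weyl group, $|w|$ the length, $w_0$ the longest element, and $\dot w$ a representative of $w$. Put $Y(\dot w)=\{gU:g^{-1}F(g)\in U\dot wU\}$. For $\chi\in\mathrm{Irr}(G^F)$ define
$$e_G(\chi)=\max\{\,i-|w| : w\in W,\ \chi\text{ occurs in }H^i_c(Y(\dot w))\,\}.$$
The set is nonempty by [DL, Corollary 7.7].

**Theorem C.** *Let $G$ be connected reductive. Suppose that $F(L)=L$ and that $F(P)$ is opposite to $P=LV$. Put $d=\dim V$. If $\rho\in\mathrm{Irr}(L^F)$ and $\chi\in\mathrm{Irr}(G^F)$ occurs in $H^i_c(Y_P)\otimes_{\Lambda L^F}\rho$, then*
$$i=d+e_G(\chi)-e_L(\rho).$$
*If $G$ has connected centre, this equals $2d-A(\chi)+A(\rho)$, where $A$ denotes the degree in $q$ of the degree polynomial of a character.*

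**Theorem D.** *For every prime power $q$,*
$$\mathrm{Ind}_{Sp_{2r}}^{U_{2r}}1=\sum_{\|\nu\|=2r,\ o(\nu')=0}\chi^\nu.$$

Theorem D is new for even $q$. Its proof does not use [H].

## 2. A vanishing lemma

We use constructible $\Lambda$-complexes on quotient stacks, and all functors are derived. Let $G$ be any connected reductive group with Frobenius map $F$.

### The monodromic Hecke category

Choose an integer $\kappa\geq1$, prime to $p$, that kills all the finite groups $T^{wF}$. Let $\tilde B=T\ltimes U$, where $t$ acts on $U$ through conjugation by $t^\kappa$. This connected group maps onto $B$ by $(t,u)\mapsto t^\kappa u$, with finite central kernel $T[\kappa]$. Put
$$\mathcal X=[G/\tilde B],\qquad \mathcal H=D^b_c([G\backslash \mathcal X^2]),\qquad K*K'=\mathrm{pr}_{13!}(\mathrm{pr}_{12}^*K\otimes \mathrm{pr}_{23}^*K').$$
The stack $\mathcal X$ is a $T[\kappa]$-gerbe over $G/B$. Decomposing by characters of $T[\kappa]^2$ identifies $\mathcal H$ with the direct sum of the monodromic Hecke categories of [LY] whose monodromies have order dividing $\kappa$.

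For $w\in W$ let $H_w=T\ltimes(U\cap\dot wU\dot w^{-1})\subset\tilde B$, a connected group, and let $\mathcal Z_w=[G/H_w]$. Conjugation by $\dot w^{-1}$ identifies $H_w$ with $H_{w^{-1}}$. Hence $g\mapsto g$ and $g\mapsto g\dot w$ define maps
$$p_1,p_2:\mathcal Z_w\to\mathcal X.$$
Both are smooth and affine of relative dimension $|w|$. Up to isomorphism they do not depend on $\dot w$, because every element of $T$ is a $\kappa$-th power.

Let $\mathcal O_w\subset\mathcal X^2$ be the stratum of pairs in relative position $w$. The map $r_w=(p_1,p_2)$ is a finite étale $T[\kappa]$-cover of $\mathcal O_w$. Its fibre over $(g_1,g_2)$ is
$$\{t\in T: g_1^{-1}g_2\in Ut^\kappa\dot wU\},$$
and $(t_1,t_2)\in T^2\subset\tilde B^2$ acts by $t\mapsto t_1^{-1}t\,w(t_2)$. Define
$$\Delta_w=r_{w!}\Lambda[|w|],\qquad \nabla_w=r_{w*}\Lambda[|w|].$$
We normalise the perverse $t$-structure so that these objects are perverse. The stabiliser of a point of $[G\backslash\mathcal O_w]$ is $H_w\times T[\kappa]$. Thus equivariant local systems on $\mathcal O_w$ are semisimple, and each irreducible one is a summand of $(r_{w!}\Lambda)|_{\mathcal O_w}$.

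The unit of $\mathcal H$ is $\Delta_1$. We use the standard relations [LY, §3]
$$\Delta_x*\Delta_y\cong\Delta_{xy}\ \text{ if }|xy|=|x|+|y|,\qquad \Delta_w*\nabla_{w^{-1}}\cong\Delta_1\cong\nabla_{w^{-1}}*\Delta_w. \tag{2}$$
We also use the standard fact that
$$\Delta_x*\nabla_y\text{ is perverse for all }x,y. \tag{3}$$
To see this, note that convolution with $\Delta_w$, on either side, is a $t$-exact shifted smooth pullback followed by $!$-pushforward along an affine map. By Artin's theorem it is left $t$-exact. Its inverse, convolution with $\nabla_{w^{-1}}$, is therefore right t-exact. These two bounds give (3).

Put $\omega=\Delta_{w_0}$ and $w^\dagger=w_0ww_0$. By (2),
$$\nabla_y*\omega\cong\Delta_{yw_0},\qquad \omega*\Delta_w\cong\Delta_{w^\dagger}*\Delta_{w_0w^{-1}}*\Delta_w\cong\Delta_{w^\dagger}*\omega. \tag{4}$$

### Passing to representations

Let $\gamma=(\mathrm{id},F):\mathcal X\to\mathcal X^2$, and define a triangulated functor
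$$\Phi:\mathcal H\to D^b(\Lambda G^F),\qquad \Phi(K)=R\Gamma(\mathcal X,\gamma^*K)=R\Gamma_c(\mathcal X,\gamma^*K).$$
Put
$$Y(\dot x,\dot y)=\{(g_1U,g_2U): g_1^{-1}g_2\in U\dot xU,\ g_2^{-1}F(g_1)\in U\dot yU\}.$$

**Lemma 1.** *We have $\Phi(\Delta_x*\Delta_y)\cong R\Gamma_c(Y(\dot x,\dot y))[|x|+|y|]$. In particular, $\Phi(\Delta_w)\cong R\Gamma_c(Y(\dot w))[|w|]$.*

*Proof.* By base change, the left side is the shifted compactly supported cohomology of the stack quotient of
$$\{(g_1U,g_2U,t,t'): g_1^{-1}g_2\in Ut^\kappa\dot xU,\ g_2^{-1}F(g_1)\in Ut'^\kappa\dot yU\}$$
by $T^2$. Here $(t_1,t_2)$ acts by
$$g_j\mapsto g_jt_j^\kappa,\qquad t\mapsto t_1^{-1}t\,x(t_2),\qquad t'\mapsto t_2^{-1}t'\,y(F(t_1)).$$
By Lang's theorem the action on the pairs $(t,t')$ is transitive. The stabiliser of $(1,1)$ is isomorphic to $T^{xyF}$, and it acts trivially on the $g_j$ by the choice of $\kappa$. So the stack is the product of $Y(\dot x,\dot y)$ with the classifying stack of a finite group. ∎

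The next lemma uses the Bruhat filtration that underlies the orthogonality relations in [DL]. Eteve [E] uses a reduction of the same kind for endomorphism algebras.

**Lemma 2.** *Let $K,K'\in\mathcal H$. Suppose that $\mathrm{Hom}(\Delta_w*K*\Delta_{w'},K'[i])=0$ for all $w,w'\in W$ and $i<0$. Then $\mathrm{Hom}_{G^F}(\Phi K,\Phi K'[i])=0$ for $i<0$.*

*Proof.* Adjunction and base change give
$$R\mathrm{Hom}_{G^F}(\Phi K,\Phi K')=R\Gamma([G^F\backslash\mathcal X^2],\mathcal M),\qquad \mathcal M=R\mathcal Hom(\mathrm{pr}_2^*\gamma^*K,\mathrm{pr}_1^!\gamma^*K').$$
This complex is a successive extension of the cohomology complexes of the $!$-restrictions of $\mathcal M$ to the strata $[G^F\backslash\mathcal O_w]$. Since $r_w$ is a finite étale cover of $\mathcal O_w$, the piece indexed by $w$ is a direct summand of
$$C_w=R\Gamma([G^F\backslash\mathcal Z_w],r_w^!\mathcal M),\qquad r_w^!\mathcal M=R\mathcal Hom(p_2^*\gamma^*K,p_1^*\gamma^*K')[2|w|].$$
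It suffices to show that $C_w$ has no negative cohomology.

Let $\mathcal Z=\mathcal Z_w\times\mathcal Z_{F(w)}$, using the representative $F(\dot w)$ in the second factor. The maps $a=p_2\times p_2$ and $b=p_1\times p_1$ from $\mathcal Z$ to $\mathcal X^2$ are smooth of relative dimension $2|w|$. By the definition of convolution,
$$b_!a^*K[2|w|]\cong\Delta_w*K*\Delta_{F(w)^{-1}}.$$
Put $\mathcal N=R\mathcal Hom(a^*K,b^*K')[2|w|]$. Since $b^!=b^*[4|w|]$,
$$R\Gamma([G\backslash\mathcal Z],\mathcal N)=R\mathrm{Hom}(\Delta_w*K*\Delta_{F(w)^{-1}},K'). \tag{5}$$
By hypothesis, (5) has no negative cohomology.

Consider $f=(\mathrm{id},F):[G^F\backslash\mathcal Z_w]\to[G\backslash\mathcal Z]$. The Lang map $g\mapsto g^{-1}F(g)$ identifies its source with the quotient of $G$ by $F$-twisted conjugation by $H_w$. The map $(g,g')\mapsto g^{-1}g'$ identifies its target with $[H_w\backslash G/F(H_w)]$. Under these identifications, $f$ is induced by the identity of $G$.

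In particular $f$ is smooth, so $f^*$ commutes with $R\mathcal Hom$. As $af=\gamma p_2$ and $bf=\gamma p_1$, we obtain $f^*\mathcal N=r_w^!\mathcal M$. Thus $C_w$ and (5) are the equivariant cohomology of the same complex $\mathcal N_0$ on $G$, for the connected groups $H_w$ and $H_w\times F(H_w)$ respectively.

For any connected group $H$ under which $\mathcal N_0$ is equivariant, there is a spectral sequence
$$H^i_H(\mathrm{pt})\otimes H^j(G,\mathcal N_0)\Longrightarrow H_H^{i+j}(G,\mathcal N_0).$$
It shows that equivariant and ordinary cohomology have the same lowest nonzero degree. So $C_w$, like (5), has no negative cohomology. ∎

**Lemma 3.** *For every $y\in W$, an irreducible $\chi$ occurs in $\Phi(\nabla_y*\omega)$ only in degrees $\le e_G(\chi)$, and in $\Phi(\Delta_y*\omega)$ only in degrees $\ge e_G(\chi)$.*

*Proof.* The first assertion follows from (4), Lemma 1 and the definition of $e_G$. For the same reasons, there is an $x$ such that $\chi$ occurs in $\Phi(\nabla_x*\omega)$ in degree exactly $e_G(\chi)$.

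By (2) and (4),
$$\begin{aligned}
\mathrm{Hom}(\Delta_w*\nabla_x*\omega*\Delta_{w'},\ \Delta_y*\omega[i])
&=\mathrm{Hom}(\Delta_w*\nabla_x*\Delta_{w'^\dagger},\ \Delta_y[i])\\
&=\mathrm{Hom}(\Delta_w*\nabla_x,\ \Delta_y*\nabla_{(w'^\dagger)^{-1}}[i]).
\end{aligned}$$
By (3) this vanishes for $i<0$. Lemma 2 therefore gives
$$\mathrm{Hom}_{G^F}\bigl(\Phi(\nabla_x*\omega),\Phi(\Delta_y*\omega)[i]\bigr)=0\qquad(i<0).$$
Since $\Lambda G^F$ is semisimple, an occurrence of $\chi$ in degree $j$ of $\Phi(\Delta_y*\omega)$ gives a nonzero such morphism with $i=j-e_G(\chi)$. Hence $j\ge e_G(\chi)$. ∎

## 3. Proof of the first assertion of Theorem C

**Step 1: standard form.** Choose an $F$-stable maximal torus $T'$ inside an $F$-stable Borel subgroup $B'$ of $L$. Choose $h\in G$ with $h^{-1}(T',B'V)h=(T,B)$, and put $\dot v=h^{-1}F(h)\in N_G(T)$. Replace $P,L,V$ by their conjugates under $h^{-1}$.

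Now $P$ is standard, and $L$ carries the Frobenius map $F'=\mathrm{Ad}(\dot v)\circ F$. This map preserves $T$ and $B\cap L$, and sends $V$ to the opposite radical $V^-$. Since $\dot vB\dot v^{-1}=(B\cap L)V^-$, we have $v=w_Lw_0$, where $w_L$ is the longest element of the Weyl group $W_L$ of $L$. In particular, $|yv|=|y|+d$ for $y\in W_L$. Right multiplication by $h$ identifies the original $Y_P$ with
$$Y=\{gV:g^{-1}F(g)\in V\dot vF(V)\}.$$

Put $\mathcal R(C)=R\Gamma_c(Y)[d]\otimes_{\Lambda L^{F'}}C$. A superscript or subscript $L$ will mark the objects of §2 formed for $(L,F')$.

**Step 2: transitivity.** For $x,y\in W_L$ we have the usual transitivity isomorphism
$$Y\times_{L^{F'}}Y_L(\dot x,\dot y)\ \cong\ Y(\dot x,\dot y\dot v),\qquad (g;l_1,l_2)\mapsto(gl_1U,gl_2U).$$

Here is the verification. An element of $VL\dot vF(V)=VLV^-\dot v$ has a unique $L$-component. For $gV\in Y$, the $L$-component of $(gl_2)^{-1}F(gl_1)$ is $l_2^{-1}F'(l_1)$. Also $U\dot y\dot vU=V\,(U_L\dot yU_L)\,\dot vF(V)$, where $U_L=U\cap L$. So the defining conditions on the two sides correspond.

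Conversely, let $(g_1U,g_2U)$ be a point of the right side. Then $g_1P=g_2P$ and $g_1^{-1}F(g_1)\in VL\dot vF(V)$. Write the $L$-component of this element as $l_1^{-1}F'(l_1)$, and put $g=g_1l_1^{-1}$. Then $gV\in Y$, and $g_2U=gl_2U$ determines $l_2U_L$. Since the Lang map of $L$ is an étale $L^{F'}$-torsor, this construction gives the inverse morphism.

Lemma 1 and the Künneth formula now give
$$\mathcal R\,\Phi_L(\Delta^L_x*\Delta^L_y)\cong\Phi(\Delta_x*\Delta_{yv}).$$
Apply this to the pairs $(y,w_L)$ and $(1,yw_L)$, and use (4). For every $y\in W_L$ we obtain
$$\mathcal R\,\Phi_L(\Delta^L_y*\omega^L)\cong\Phi(\Delta_y*\omega),\qquad \mathcal R\,\Phi_L(\nabla^L_y*\omega^L)\cong\Phi(\nabla_y*\omega). \tag{6}$$

**Step 3: a minimal element.** Let $\Psi(K)$ be the $\rho$-isotypic part of $\Phi_L(K*\omega^L)$. The representation $\rho$ occurs in the cohomology of some $Y_L(\dot w)$, so by (4) there is a $y\in W_L$ with $\Psi(\nabla^L_y)\neq0$. Choose such a $y$ of minimal length.

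The cone of $\Delta^L_y\to\nabla^L_y$ is supported on the strata indexed by $x<y$. It therefore lies in the triangulated category generated by the summands of the $\nabla^L_x$ with $x<y$. By minimality, $\Psi$ kills this category. Hence
$$\Psi(\Delta^L_y)\cong\Psi(\nabla^L_y)\ne0.$$
By Lemma 3 for $L$, this complex is concentrated in degree $e_L(\rho)$. Thus $\rho[-e_L(\rho)]$ is a direct summand of both $\Phi_L(\Delta^L_y*\omega^L)$ and $\Phi_L(\nabla^L_y*\omega^L)$.

By (6), $\mathcal R(\rho)[-e_L(\rho)]$ is a direct summand of both $\Phi(\Delta_y*\omega)$ and $\Phi(\nabla_y*\omega)$. By Lemma 3 for $G$, the representation $\chi$ can occur in it only in degree $e_G(\chi)$. The module $H^i_c(Y)\otimes_{\Lambda L^{F'}}\rho$ sits in degree $i-d+e_L(\rho)$ of this complex. Therefore $i=d+e_G(\chi)-e_L(\rho)$. ∎

## 4. Computing $e_G$

In this section $G$ has connected centre. The same then holds for its Levi subgroups.

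Let $X(w)=Y(\dot w)/T^{wF}$, and let $\mathcal L_\theta$ be the local system on $X(w)$ attached to a character $\theta$ of $T^{wF}$. Let $IC_w$ be the perverse image of $\Delta_w\to\nabla_w$.

As in Lemma 2, the map $[G^F\backslash\mathcal X]\to[G\backslash\mathcal X^2]$ is smooth, so pullback along it preserves intermediate extensions. So does pushforward along the gerbe $\mathcal X\to G/B$, which takes $T[\kappa]$-invariants. The calculation in Lemma 1 therefore gives
$$H^j\Phi(IC_w)=\bigoplus_\theta IH^{j+|w|}(\overline{X(w)},\mathcal L_\theta).$$

Each $IC_w$ is a successive extension of summands of objects $\Delta_x[j]$ with $j\ge0$. Each $\Delta_w$ is a successive extension of summands of objects $IC_x$. Hence
$$e_G(\chi)=\max\{i-|w|:\chi\text{ occurs in }IH^i(\overline{X(w)},\mathcal L_\theta)\text{ for some }w,\theta\}. \tag{7}$$

We recall Lusztig's computation of these groups [L2, Chapters 2–3, especially Theorem 3.8]. The pairs $(w,\theta)$ are grouped according to an element $s$ of the dual torus, whose stabiliser $W_s$ is a Weyl group. The pairs belonging to $s$ have the form $(yw_s,\theta_y)$ with $y\in W_s$, and $\sigma=w_sF$ acts on $W_s$ as a diagram automorphism.

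For each $\sigma$-stable $E\in\mathrm{Irr}(W_s)$, choose a rational extension to $W_s\rtimes\langle\sigma\rangle$, and put
$$R_{s,E}=\frac1{|W_s|}\sum_{y\in W_s}\mathrm{tr}(y\sigma,E)\sum_i(-1)^iH^i_c(X(yw_s),\mathcal L_{\theta_y}).$$
Let $T_y$ be the standard basis of the Hecke algebra of $W_s$, normalised so that the generators have eigenvalues $u$ and $-u^{-1}$. Let
$$C'_y\in T_y+\sum_{x<y}u^{-1}\mathbb Z[u^{-1}]\,T_x$$
be the Kazhdan–Lusztig basis, and let $E_u$ be the module that deforms $E$. Lusztig's theorem states that
$$\sum_i(-1)^iu^{i-|yw_s|}\,IH^i(\overline{X(yw_s)},\mathcal L_{\theta_y})=\sum_E\mathrm{tr}(C'_y\sigma,E_u)\,R_{s,E}. \tag{8}$$
The traces lie in $\mathbb Q[u^{\pm1}]$ and satisfy the orthogonality relations [L2, Chapter 3]
$$\sum_y\mathrm{tr}(T_y\sigma,E_u)\,\mathrm{tr}(T_y\sigma,E'_u)=\delta_{E,E'}\dim(E)\,\mathfrak c_E(u^2). \tag{9}$$
Here $\mathfrak c_E$ is the Schur element, a Laurent polynomial with positive leading coefficient.

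**Lemma 4.** $e_G(\chi)=\max\{\deg\mathfrak c_E:\ \langle\chi,R_{s,E}\rangle\ne0\}$, *the maximum being over all pairs $(s,E)$.*

*Proof.* Fix $s$. Put $m_E=\langle\chi,R_{s,E}\rangle\in\mathbb Q$ and $\tau(h)=\sum_Em_E\,\mathrm{tr}(h\sigma,E_u)$. By (8), the pairs belonging to $s$ contribute $\max_y\deg\tau(C'_y)$ to (7). This equals $\max_y\deg\tau(T_y)$, because the change of basis and its inverse both have entries in $\mathbb Z[u^{-1}]$. By (9),
$$\sum_y\tau(T_y)^2=\sum_Em_E^2\dim(E)\,\mathfrak c_E(u^2).$$
Leading terms cannot cancel on either side. Comparing degrees proves the lemma. ∎

*End of the proof of Theorem C.* By Lusztig's classification and degree formula [L2, 4.23 and 4.26], the $E$ with $\langle\chi,R_{s,E}\rangle\neq0$ lie in the family attached to $\chi$, and they satisfy
$$A(\chi)=|w_0|-N_s+A_E.$$
Here $N_s$ is the number of reflections in $W_s$, and $A_E=N_s-\deg\mathfrak c_E$ is the degree of the generic degree of $E$. So $e_G(\chi)=|w_0|-A(\chi)$. Likewise $e_L(\rho)=|w_L|-A(\rho)$. Since $|w_0|-|w_L|=d$, the second assertion follows. ∎

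*Proof of Theorem B.* For unitary groups, every $R_{s,E}$ is irreducible up to sign, by Lusztig–Srinivasan [LS]. In our labelling [TV1, §4.4], $R_{s,E}=\pm\chi^\lambda$ when
$$W_s=\prod_\varphi (S_{|\lambda(\varphi)|})^{|\varphi|},\qquad E=\bigotimes_\varphi (E_{\lambda(\varphi)'})^{\otimes|\varphi|}.$$
Here $E_\alpha$ is the Specht module, which is trivial when $\alpha$ is one row. Its Schur element is
$$t^{-n(\alpha)}\prod_{h}\frac{t^h-1}{t-1},$$
the product being over the hook lengths of $\alpha$. The hook lengths sum to $|\alpha|+n(\alpha)+n(\alpha')$, so this has degree $n(\alpha')$. Lemma 4 gives
$$e_G(\chi^\lambda)=n(\lambda).$$

By Theorem C, $\chi^\lambda$ can occur in the induction of $\chi^\mu\boxtimes\chi^\nu$ only in degree $ab+n(\lambda)-n(\mu)-n(\nu)$. Its multiplicity in that degree is therefore the absolute value of its multiplicity in the Euler characteristic.

The characteristic map turns Deligne–Lusztig induction into multiplication and sends $\chi^\lambda$ to $\pm s_\lambda$, a product of Schur functions [TV1, Corollaries 4.1 and 4.3, valid for all $q$]. So this absolute value is $c^\lambda_{\mu\nu}$. ∎

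## 5. Proof of Theorem D

We deduce Theorem D from its counterpart for the general linear group. The tool is the cycle-index factorisation for the symplectic group, as used in [FG] and [TV2].

### The two characteristic maps

Let $\varepsilon=\pm1$ and $z=\varepsilon q$. Write $G_m^{+}(q)=\mathrm{GL}_m(\mathbb F_q)$ and $G_m^-(q)=U_m$. The following facts are in [M, Chapter IV] for $\varepsilon=1$ and in [TV1, §§3–5] for $\varepsilon=-1$.

Put $\mathbb M_j=\{x\in k^\times:x^{z^j}=x\}$, a group of order $\varepsilon^j(z^j-1)$. The character groups of the $\mathbb M_j$ form a direct system under the norm maps. The set $\Theta$ consists of the orbits of $\xi\mapsto\xi^z$ on the limit.

A conjugacy class of $G^\varepsilon_m(q)$ is specified by a partition $\mu(f)$ for each orbit $f$ of $x\mapsto x^z$ on $k^\times$, namely the Jordan type at any eigenvalue in $f$. Its centraliser has order $\varepsilon^m\prod_fa_{\mu(f)}(z^{|f|})$, where
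$$a_\alpha(t)=t^{|\alpha|+2n(\alpha)}\prod_i\prod_{j=1}^{m_i(\alpha)}(1-t^{-j})$$
and $m_i(\alpha)$ is the multiplicity of the part $i$.

Take a set of variables $X_f$, each of degree $|f|$, for each $f$. Put $\tilde P_\alpha(X;t)=t^{-n(\alpha)}P_\alpha(X;t^{-1})$, where $P_\alpha$ is the Hall–Littlewood function. The characteristic map $\mathrm{ch}$ is injective, and sends the indicator function of the class $\mu$ to $\prod_f\tilde P_{\mu(f)}(X_f;z^{|f|})$.

For $x\in f\subset\mathbb M_j$ write $\tilde p_j(x)=p_{j/|f|}(X_f)$. For a character $\xi$ of $\mathbb M_j$ with orbit $\varphi$, put
$$p_{j/|\varphi|}(\varphi)=(-1)^{j-1}\sum_{x\in\mathbb M_j}\xi(x)\tilde p_j(x). \tag{10}$$
These power sums define Schur functions $s_\alpha(\varphi)$. With $s_\lambda=\prod_\varphi s_{\lambda(\varphi)}(\varphi)$,
$$\mathrm{ch}(\chi^\lambda)=\varepsilon^{\lfloor\|\lambda\|/2\rfloor+n(\lambda)}s_\lambda.$$
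If all columns of $\lambda$ are even, then $n(\lambda)\equiv\|\lambda\|/2\pmod 2$, so this sign is $1$.

Define the formal series
$$\mathcal S^\varepsilon=\sum_{r\ge0}\mathrm{ch}\bigl(\mathrm{Ind}_{Sp_{2r}}^{G^\varepsilon_{2r}(q)}1\bigr),\qquad \mathcal T^\varepsilon=\sum_{o(\lambda')=0}s_\lambda.$$
The theorem of Bannai, Kawanaka and Song [BKS] says that $\mathcal S^+=\mathcal T^+$ for every prime power $q$; see also [IS]. We must prove that $\mathcal S^-=\mathcal T^-$.

### Factoring both sides

Let $O$ run over the orbits on $k^\times$ of the group generated by $x\mapsto x^q$ and $x\mapsto x^{-1}$. There are three types.

1. $O=\{1\}$ or $O=\{-1\}$. These coincide for even $q$. Put $t=z$.
2. $O=f\sqcup f^{-1}$, with $|f|=d$. Put $t=z^d$.
3. $O=f$, with $|f|=2d$ and $x^{z^d}=x^{-1}$ on $f$. Put $t=z^d$.

Write $X$ for the variables attached to $f$ (or to $O$ in type 1), and $X'$ for those attached to $f^{-1}$ in type 2. Let $\eta$ be the operator that multiplies the component of degree $2j$ by $\varepsilon^j$.

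**The series $\mathcal T^\varepsilon$.** Littlewood's identity [M, I.5, Example 5] reads
$$\sum_{o(\alpha')=0}s_\alpha=\exp\sum_{j\ge1}\frac{p_j^2-p_{2j}}{2j}.$$
Take the product over $\varphi$, substitute (10), and use orthogonality of the characters of $\mathbb M_j$. The norm $\mathbb M_{2j}\to\mathbb M_j$ is $x\mapsto x^{1+z^j}$, so we obtain
$$\log\mathcal T^\varepsilon=\sum_{j\ge1}\frac{\varepsilon^j(z^j-1)}{2j}\Bigl(\sum_{x^{z^j}=x}\tilde p_j(x)\tilde p_j(x^{-1})+\sum_{x^{z^j}=x^{-1}}\tilde p_{2j}(x)\Bigr).$$
Collecting the terms with $x\in O$ gives $\mathcal T^\varepsilon=\prod_O\mathcal T_O$. For $O$ of type $i$ we have $\mathcal T_O=\eta\, \mathcal B_i(t)$, where
$$\begin{aligned}
\mathcal B_1(t)&=\exp\sum_{j}\frac{t^j-1}{2j}\bigl(p_j(X)^2+p_{2j}(X)\bigr),\\
\mathcal B_2(t)&=\exp\sum_j\frac{t^j-1}{j}\,p_j(X)p_j(X'),\\
\mathcal B_3(t)&=\exp\Bigl(\sum_j\frac{t^{2j}-1}{2j}\,p_j(X)^2+\sum_{j\text{ odd}}\frac{t^j-1}{j}\,p_j(X)\Bigr).
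\end{aligned}$$

**The series $\mathcal S^\varepsilon$.** The value of the induced character at $g$ is the order of the centraliser of $g$ times the proportion of elements of $Sp_{2r}$ lying in the class of $g$.

In every characteristic, the semisimple classes of $Sp_{2r}$ correspond bijectively to the eigenvalue multiplicities $m_O$ such that $\sum|O|m_O=2r$ and $m_O$ is even in type 1. The centraliser in $Sp_{2r}$ is a product over the orbits $O$.

In type 1 the factor is $Sp_{m_O}$. Otherwise it is $G^{\zeta}_{m_O}(q^d)$, where the sign $\zeta$ is determined by $x^{q^d}=x^\zeta$ on $O$. Thus $\zeta=\varepsilon^d$ in type 2, and $\zeta=-\varepsilon^d$ in type 3. The proportion of elements of this factor that are unipotent of type $\alpha$ is $\zeta^{|\alpha|}/a_\alpha(\zeta q^d)$.

Let $\beta_\alpha(q)$ be the proportion of elements of $Sp_{|\alpha|}$ that are unipotent of Jordan type $\alpha$, with $\beta_\alpha=0$ for odd $|\alpha|$. Summing over Jordan decompositions gives $\mathcal S^\varepsilon=\prod_O\mathcal S_O$. In type 1,
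$$\mathcal S_O=\sum_\alpha\beta_\alpha(q)\,a_\alpha(z)\,\tilde P_\alpha(X;z). \tag{11}$$
In types $i=2,3$ we have $\mathcal S_O=\eta\, \mathcal A_i(t)$, where
$$\mathcal A_2(t)=\sum_\alpha a_\alpha(t)\tilde P_\alpha(X;t)\tilde P_\alpha(X';t),\qquad \mathcal A_3(t)=\sum_\alpha(-1)^{|\alpha|}\frac{a_\alpha(t^2)}{a_\alpha(-t)}\tilde P_\alpha(X;t^2).$$

### Comparing the factors

In the identity $\mathcal S^+=\mathcal T^+$, set all variables outside one orbit $O$ equal to zero. This gives $\mathcal S_O=\mathcal T_O$ for $\varepsilon=1$ and every $q$.

**Types 2 and 3.** For $\varepsilon=1$ and $q\ge4$, orbits of both types exist with $d=1$. Hence $\mathcal A_i(q)=\mathcal B_i(q)$ for infinitely many $q$. Every coefficient of these series is a rational function of $t$, so $\mathcal A_i(t)=\mathcal B_i(t)$ identically. Therefore $\mathcal S_O=\mathcal T_O$ also holds for $\varepsilon=-1$.

**Type 1.** Define $b_\alpha(t)\in\mathbb Q(t)$ by the expansion
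$$\mathcal B_1(t)=\sum_\alpha b_\alpha(t)\,a_\alpha(t)\,\tilde P_\alpha(X;t).$$
Its poles can lie only at zero and at roots of unity. The case $\varepsilon=1$ and (11) show that
$$\beta_\alpha(q)=b_\alpha(q)\quad\text{for every prime power $q$, even or odd.} \tag{12}$$

For odd $q$, Wall's results [W] (see also [FG]) give $\beta_\alpha(q)=0$ unless every odd part of $\alpha$ has even multiplicity. In that case,
$$\beta_\alpha(q)=q^{-n(\alpha)-|\alpha|/2-o(\alpha)/2}\prod_i\prod_{j=1}^{\lfloor m_i(\alpha)/2\rfloor}(1-q^{-2j})^{-1}.$$
There are infinitely many odd $q$, so the same formula gives the rational function $b_\alpha$.

The odd parts of such an $\alpha$ occur in adjacent equal pairs. Each pair contributes an odd number to $n(\alpha)=\sum(i-1)\alpha_i$. So $n(\alpha)+o(\alpha)/2$ is even, and
$$b_\alpha(-t)=(-1)^{|\alpha|/2}b_\alpha(t).$$
Together with (12), this gives $\beta_\alpha(q)=\varepsilon^{|\alpha|/2}b_\alpha(z)$ for every $q$. Substituting in (11) gives $\mathcal S_O=\eta\,\mathcal B_1(z)=\mathcal T_O$.

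All the factors agree, so $\mathcal S^-=\mathcal T^-$. This proves Theorem D. ∎

## 6. Proof of Theorem A

For every $q$, the module $\Gamma_a$ is the multiplicity-free sum of the $\chi^\mu$ with $\|\mu\|=a$ for which each $\mu(\varphi)$ has at most one row [TV1, Theorem 6.1]. By Theorem D, $\mathrm{Ind}_{Sp_{2r}}^{U_{2r}}1$ is the multiplicity-free sum of the $\chi^\nu$ with $\|\nu\|=2r$ and all columns even.

For such $\mu$ and $\nu$, Pieri's rule says that $c^\lambda_{\mu\nu}=1$ if each $\lambda(\varphi)$ is obtained from $\nu(\varphi)$ by adding $|\mu(\varphi)|$ boxes, no two in the same column. Otherwise $c^\lambda_{\mu\nu}=0$.

Each $\lambda$ therefore arises from exactly one pair $(\mu,\nu)$: the family $\nu$ is obtained by deleting the last box of every odd column of $\lambda$. For this pair,
$$\|\mu\|=o(\lambda'),\qquad n(\mu)=0,\qquad n(\lambda)-n(\nu)=\delta(\lambda).$$
The last equality holds because $\binom c2-\binom{c-1}2=c-1$.

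By Theorem B, $\chi^\lambda$ occurs in $M^i_{m,r}$ exactly when $m-2r=o(\lambda')$ and $i=2r(m-2r)+\delta(\lambda)$, and it then has multiplicity one. This value of $i$ is even. ∎

## References

[BKS] E. Bannai, N. Kawanaka and S.-Y. Song, *The character table of the Hecke algebra $\mathcal H(GL_{2n}(\mathbb F_q),Sp_{2n}(\mathbb F_q))$*, J. Algebra 129 (1990).

[BDR] C. Bonnafé, O. Dudas and R. Rouquier, *Translation by the full twist and Deligne–Lusztig varieties*, arXiv:1810.09403.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[DM] F. Digne and J. Michel, *Parabolic Deligne–Lusztig varieties*, arXiv:1110.4863.

[E] A. Eteve, *On the Broué–Digne–Michel conjectures: disjointness of the cohomology groups*, arXiv:2611.16017.

[FG] J. Fulman and R. Guralnick, *Conjugacy class properties of the extension of $GL(n,q)$ generated by the inverse transpose involution*, J. Algebra 275 (2004).

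[H] A. Henderson, *Symmetric subgroup invariants in irreducible representations of $G^F$, when $G=GL_n$*, J. Algebra 261 (2003).

[IS] N. Inglis and J. Saxl, *An explicit model for the complex representations of the finite general linear groups*, Arch. Math. 57 (1991).

[K] A. Klyachko, *Models for complex representations of the groups $GL(n,q)$*, Mat. Sb. 120 (1983).

[L1] G. Lusztig, *Representations of finite Chevalley groups*, CBMS Regional Conference Series 39, 1978.

[L2] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, 1984.

[LS] G. Lusztig and B. Srinivasan, *The characters of the finite unitary groups*, J. Algebra 49 (1977).

[LY] G. Lusztig and Z. Yun, *Endoscopy for Hecke categories, character sheaves and representations*, Forum Math. Pi 8 (2020).

[M] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.

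[TV1] N. Thiem and C. R. Vinroot, *On the characteristic map of finite unitary groups*, arXiv:math/0511220. Numbering follows the 2005 preprint.

[TV2] N. Thiem and C. R. Vinroot, *Values of character sums for finite unitary groups*, arXiv:0709.2916.

[W] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).
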